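\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\qb}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}

\title{Bailey Pairs and the Algebraic Relations\\ among Rogers--Ramanujan Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the algebraic relations among the sequences $\beta_n$ of all Bailey pairs of theta type. We decompose their recurrences into irreducible ones of explicit order, prove a reciprocity law between them, and show that their joint difference Galois group contains a full product of special linear groups. Apart from the linear recurrences, every relation comes from the reciprocity law and its determinantal form.
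\end{abstract}

\section{Introduction}

Throughout, $q$ is a complex number with $0<|q|<1$ and with a fixed logarithm. We write
\[
(a)_n=(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j),\qquad \qb{n}{k}=\frac{(q)_n}{(q)_k(q)_{n-k}},
\]
and $1/(q)_n=0$ for $n<0$. For $m\ge1$ and $0\le a\le m-1$, let
\[
F_{m,a}(n)=\sum_{n_1,\dots,n_m\ge0}q^{\binom{n_1+1}2+\dots+\binom{n_m+1}2}\qb{n}{n_m}\prod_{i=1}^{m-1}\qb{n_{i+1}+\delta_{a,i}}{n_i}.
\]
Chern, Li, Stanton, Xue and Yee \cite{CLSXY}, counting simple modules of Ariki--Koike algebras, showed that these polynomials tend to infinite products as $n\to\infty$. Kanade and Lovejoy \cite[Lemma~3.1]{KL} explained this by a Bailey pair, which amounts to
\begin{equation}\label{eq:KL}
F_{m,a}(n)=(q^2;q^2)_n\sum_{j\in\ZZ}\frac{(-1)^jq^{j^2+m\binom j2+aj}}{(q)_{n+1-j}(q)_{n+j}}.
\end{equation}

Most proofs by Bailey pairs pass through a sum of this shape. For $\tau\in\mathbb Q$ and $z\in\CC^*$, put
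\[
\beta_n(\tau,z)=\sum_{k\in\ZZ}\frac{z^kq^{(1+\tau)k^2/2}}{(q)_{n-k}(q)_{n+k}}.
\]
We identify sequences that agree for large $n$. A \emph{theta sequence} is a linear combination of the $\beta_n(\tau,z)$ with coefficients in $\CC(q^n)$, and $\tau$ is called the \emph{index}. Up to $q$-hypergeometric factors, theta sequences include \eqref{eq:KL}, the Andrews--Gordon Bailey chain \cite{An}, Schur's polynomials, and the hook difference polynomials \cite{ABBBFV} that finitize the Virasoro minimal characters.

The Bailey machinery produces identities for these sequences, but does not say when all of them have been found. We answer that question for polynomial identities in which the base $q$ is fixed and $n$ is shifted by constants. Here is a special case.

\begin{Theorem}\label{thm:KL}
The least order of a linear recurrence for $F_{m,a}(n)$ over $\CC(q^n)$ is $\lfloor m/2\rfloor+1$. If one value $a_m$ is chosen for each $m\ge2$, then all the sequences
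\[
F_{m,a_m}(n+j),\qquad m\ge2,\quad 0\le j\le\lfloor m/2\rfloor,
\]
are algebraically independent over the ring generated by $q$-hypergeometric terms and their nested indefinite sums.
\end{Theorem}

By the $q$-binomial theorem, $\beta_n(0,z)$ is a product. So let $\tau=w/v\ne0$ be in lowest terms, with $v>0$, and put
\[
r=v+|w|,\qquad \lambda_i=zq^{(1+\tau)/2+i/v}.
\]
Let $K=\CC(x)$, where $x$ stands for $q^n$, and let $\sigma$ be the shift $n\mapsto n-1$, so that $\sigma(x)=x/q$. A \emph{module} is a finite-dimensional $K$-vector space with a bijective semilinear map $\sigma$; its dimension is its \emph{rank}. Let $M(\tau,z)$ be the module with generators $e_i$, $i\in\ZZ$, subject to
\begin{gather}
e_i-xe_{i+v}=\lambda_i(e_{i+v+w}-xe_{i+w}),\label{eq:rel}\\
\sigma e_i=(1+x^2)e_i-x(e_{i+v}+e_{i-v}).\label{eq:sig}
\end{gather}
For each $\eta$ with $\eta^v=1$ there is a homomorphism from $M(\tau,z)$ to sequences,
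\begin{equation}\label{eq:rho}
\rho_\eta\colon e_i\mapsto\eta^i\beta_n\bigl(\tau,\eta^wzq^{i/v}\bigr).
\end{equation}

Our first general result is a reciprocity law between the indices $\tau$ and $1/\tau$. Let
\[
\delta=(1-x^2)(1-x^2/q),
\]
and let $L_\delta$ be the module spanned by $1/(q)_{2n}$, on which $\sigma$ acts by the factor $\delta$.

\begin{Theorem}\label{thm:rec}
Let $\tau=w/v>0$, $y\in\CC^*$, $z=-y^wq^{-1/2}$ and $z'=-y^{-v}q^{-1/2}$. Then
\[
M(\tau,z)\cong L_\delta\otimes M(1/\tau,z')^*.
\]
Moreover, with $\gamma_i=y^iq^{i^2/(2vw)}$, $b_i=\beta_n(\tau,zq^{i/v})$ and $b'_j=\beta_n(1/\tau,z'q^{j/w})$, we have for all $n\ge0$
\begin{equation}\label{eq:rec}
\sum_{j=1}^{v+w}\gamma_{w-j}b'_jb_{v+w-j}
=q^n\sum_{j=1}^{v}\gamma_{-j}b'_jb_{v-j}+q^n\sum_{j=1}^{w}\gamma_{w-j}b'_jb_{w-j}.
\end{equation}
\end{Theorem}

Replacing $q$ by $1/q$ gives the corresponding law for $\tau<0$. The second result finds the irreducible recurrences.

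\begin{Theorem}\label{thm:order}
The module $M(\tau,z)$ has rank $r$. It is simple if $z^{2v}\notin q^\ZZ$. Otherwise it is a direct sum of two simple modules, of ranks
\[
\begin{cases}
r/2+1\ \text{and}\ r/2-1&\text{if $r$ is even and $z^v\in q^\ZZ$},\\
\lceil r/2\rceil\ \text{and}\ \lfloor r/2\rfloor&\text{in all other cases},
\end{cases}
\]
where a summand of rank $0$ is omitted.
\end{Theorem}

Write $z\sim\tilde z$ if $\tilde z^v\in z^{\pm v}q^\ZZ$; then $M(\tau,z)\cong M(\tau,\tilde z)$. Let $\mathfrak S$ be the list of simple summands of rank at least $2$ of the $M(\tau,z)$, where $|\tau|\ge1$ and $z$ runs through representatives for $\sim$. By Theorem~\ref{thm:rec}, each $N\in\mathfrak S$ has a \emph{reciprocal} $N^\vee$ of index $1/\tau$, which is a rank one twist of $N^*$.

\begin{Theorem}\label{thm:galois}
If $N_1,\dots,N_s$ are distinct members of $\mathfrak S$, of ranks $d_1,\dots,d_s$, then the difference Galois group of $N_1\oplus\dots\oplus N_s$ contains $\mathrm{SL}_{d_1}\times\dots\times\mathrm{SL}_{d_s}$.
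\end{Theorem}

To turn this into a list of relations, choose a basis of each $N\in\mathfrak S$. The maps $\rho_\eta$ send this basis to column vectors of sequences. Let $X(n)$ be the matrix formed by a maximal $\CC$-linearly independent set of these columns. If $|\tau|>1$, form $Y(n)$ in the same way from $N^\vee$ and the dual basis. Every theta sequence is a $K$-linear combination of $q$-hypergeometric terms and entries of such matrices.

Call two matrices $X$, $Y$ with $d$ rows \emph{complementary} if each has independent columns, they have $d$ columns in total, and $Y^{\mathsf T}X=0$. The number
\[
h(X,Y)=\det(X\,|\,Z)/\det(Y^{\mathsf T}Z)
\]
does not depend on the choice of $Z$ completing $X$ to an invertible matrix. Up to sign, it is the ratio of complementary minors of $X$ and $Y$.

Finally, let $\mathcal R_d$ be the ring generated by the sequences that lie in modules whose composition factors all have rank less than $d$. Already $\mathcal R_2$ contains all $q$-hypergeometric terms and their nested indefinite sums.

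\begin{Theorem}\label{thm:all}
Let $N\in\mathfrak S$ have index $\tau$.
\begin{enumerate}
\item[(i)] If $|\tau|>1$, then $X(n)$ and $Y(n)$ are complementary for large $n$, and $h_n=h(X(n),Y(n))$ is a $q$-hypergeometric term. If $|\tau|=1$, then $X(n)$ is a single nonzero column.
\end{enumerate}
Let $\mathcal V_N(n)$ be the set of all complementary pairs of the same size with $h=h_n$ if $|\tau|>1$, and the set of all nonzero columns if $|\tau|=1$.
\begin{enumerate}
\item[(ii)] Let $N_1,\dots,N_s\in\mathfrak S$ be distinct and of rank at least $d\ge2$. A polynomial with coefficients in $\mathcal R_d$ is a relation among the entries of their matrices if and only if it vanishes on all of $\mathcal V_{N_1}(n)\times\dots\times\mathcal V_{N_s}(n)$ for large $n$.
\end{enumerate}
\end{Theorem}

A familiar instance of reciprocity is Bressoud's identity \cite{Br}
\begin{equation}\label{eq:Br}
\sum_{k=0}^nq^{k^2}\qb nk=(q)_n\,\beta_n\bigl(4,-q^{-1/2}\bigr)=\sum_{j\in\ZZ}(-1)^jq^{j(5j+1)/2}\qb{2n}{n+2j},
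\end{equation}
whose two alternating sums have indices $4$ and $1/4$. Corollary~\ref{cor:Br} shows that such a coincidence cannot occur in rank greater than $2$.

Recurrences for particular theta sequences were found by Paule \cite{Pa} and Cigler \cite{Ci}; these give upper bounds for the order. The closest work on Galois groups is that of Roques \cite{Ro}, who treats basic hypergeometric series as functions of their argument rather than of $n$. Our recognition of the groups follows Katz \cite{Ka} and uses an idea of Serre \cite{Se}. Bilinear identities were derived from adjoint hypergeometric equations by Beukers and Jouhet \cite{BJ}.

Section~2 contains the background. We prove Theorem~\ref{thm:rec} in Section~3, Theorem~\ref{thm:order} in Section~4, and the remaining theorems in Section~5.

\section{Bailey pairs and difference modules}

A Bailey pair relative to $1$ or $q$ can be written bilaterally as
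\[
\beta_n=\sum_{k\in\ZZ}\frac{c_k}{(q)_{n-k}(q)_{n+k+\ell}},\qquad \ell=0\text{ or }1;
\]
see \cite{An,DJK}. Multiplying the summand by $1-xq^{\pm k}$ lowers one factorial in $\beta_n(\tau,z)$. Lowering both gives \eqref{eq:sig}. Lowering one or the other, and comparing the results by $k\mapsto k-1$, gives \eqref{eq:rel}. This justifies \eqref{eq:rho}. It also shows that $\beta_n$ is a theta sequence whenever $c_k$ is a finite sum of periodic functions times terms $z^kq^{Ak^2}$ with $A\in\mathbb Q$.

Define $\ZZ\times\ZZ$ matrices by their action on columns:
\[
(Uf)_i=f_{i+v},\qquad (Wf)_i=-\lambda_if_{i+w},\qquad \LL_{s,t}=1-sW-tU+WU.
\]
Then $UW=qWU$, and therefore
\begin{equation}\label{eq:inter}
\LL_{s/q,t}(1-sU^{-1})=(1-sU^{-1})\LL_{s,t},\qquad
\LL_{s,t/q}(1-tU)=(1-tU/q)\LL_{s,t}.
\end{equation}
Put $\LL=\LL_{x,x}$ and $D=(1-xU^{-1})(1-xU)$, and regard the $e_i$ as the standard row vectors. Then \eqref{eq:rel} and \eqref{eq:sig} read $e_i\LL=0$ and $\sigma e_i=e_iD$.

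Let $R=\CC[x^{\pm1}]$. A \emph{lattice} in a module is a free $R$-submodule of full rank.

\begin{Lemma}\label{lem:basic}
$M(\tau,z)$ is a well-defined module of rank $r$. The $R$-span $M_0$ of the $e_i$ is a lattice containing $\sigma M_0$, and $M_0/\sigma M_0\cong(R/\delta R)^v$.
\end{Lemma}

\begin{proof}
Let $V$ be the space of finitely supported rows over $R$. For $s,t\in\{x,x/q\}$, put $M_{s,t}=V/V\LL_{s,t}$. The outermost diagonals of $\LL_{s,t}$ are $r$ apart and consist of units, so any $r$ consecutive $e_i$ form a basis of $M_{s,t}$.

The substitution $x\mapsto x/q$ maps $M_{x,x}$ bijectively onto $M_{x/q,x/q}$. By \eqref{eq:inter}, right multiplication by $1-xU^{-1}$ and then by $1-xU$ gives maps
\[
M_{x/q,x/q}\to M_{x,x/q}\to M_{x,x}.
\]
The composite of these three maps is $\sigma$. Now $\LL_{s,t}=(1-tU)+W(U-s)$, the matrix $W$ is invertible, and $V$ is free of rank $v$ over $R[U^{\pm1}]$. So the cokernels of the two displayed maps are
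\[
V/\bigl(V(1-tU)+V(U-x)\bigr)\cong\bigl(R/(1-xt)R\bigr)^v,
\]
with $t=x/q$ and $t=x$. They are torsion and have disjoint supports, and the lemma follows.
\end{proof}

We record the symmetries. The maps $e_i\mapsto e_{i+1}$, $e_i\mapsto\eta^{-i}e_i$ and $e_i\mapsto e_{-i}$ are isomorphisms onto $M(\tau,z)$ from $M(\tau,zq^{1/v})$, $M(\tau,\eta^wz)$ and $M(\tau,1/z)$, respectively. Thus $M(\tau,z)$ depends only on the class of $z$.

The substitution $(q,x,e_i)\mapsto(1/q,1/x,e_{-i})$ turns $M(\tau,z)$ into $M(-\tau,z)$ with $\sigma$ multiplied by $x^{-2}$. It turns $\beta_n(\tau,z)$ into $q^{n^2+n}\beta_n(-\tau,z)$. We call this \emph{inversion}. Our arguments about modules work equally well for $|q|>1$, so inversion reduces them to $\tau>0$.

\begin{Lemma}\label{lem:inv}
If $\tau>0$ and $z^{2v}\in q^\ZZ$, then $M(\tau,z)$ has an automorphism $\iota$ with $\iota^2=1$ whose eigenspaces have the ranks stated in Theorem~\ref{thm:order}.
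\end{Lemma}

\begin{proof}
Composing the three symmetries gives an automorphism $\iota e_i=\kappa\eta^ie_{c-i}$. Its square is a scalar, and we choose $\kappa$ so that $\iota^2=1$.

We compute the trace modulo $x$, where \eqref{eq:rel} becomes $e_i=\lambda_ie_{i+r}$. There $\iota$ is a monomial matrix lying over the reflection $i\mapsto c-i$ of $\ZZ/r\ZZ$, and each fixed point contributes $\pm1$. If $r$ is odd, the trace is $\pm1$.

If $r$ is even, then $v$ is odd. We may take $\iota e_i=e_{c-i}$, with either $z=\pm q^{1/(2v)}$ and $c=-1$, or $z=\pm1$ and $c=0$. In the first case the trace is $0$. In the second it is $1+\lambda_{-r/2}=1+z$.
\end{proof}

We use the following standard facts \cite{PS,PR}.
\begin{itemize}
\item A module $N$ of rank $d$ has a Galois group $G\subseteq\mathrm{GL}_d(\CC)$. The tensor category generated by $N$ is equivalent to the category of representations of $G$. We use the same letter for a module and for its representation.
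\item If $G$ is connected, then every $G$-torsor over $K$ is trivial, so $\sigma$ has a matrix in $G(K)$ in a suitable basis.
\item The completion $N_\infty=N\otimes\CC((1/x))$ has a Galois group $G_\infty\subseteq G$. It is canonically a direct sum of pure modules of distinct rational slopes, and this grading comes from a cocharacter of $G_\infty$. We normalize so that the multiplier $x^s$ has slope $s$. The determinant of a pure module of rank $d$ and slope $s$ has degree $ds$, and the leading coefficient of the determinant is an invariant modulo $q^\ZZ$.
\end{itemize}
We call $N$ \emph{trivial at $0$} if $N\otimes\CC((x))$ has a basis fixed by $\sigma$.

We also need invariants at a point $\xi\in\CC^*$. Two lattices agree at all but finitely many points. Hence, for any lattice $N_0$, the localizations of $\sigma^jN_0$ and of $\sigma^{-j}N_0$ at $\xi$ are independent of $N_0$ and $j$ once $j$ is large. The exponents of the elementary divisors of the first relative to the second are the \emph{weights} of $N$ at $\xi$.

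In rank one, with $\sigma e=\phi(x)e$, the weight is the total order of $\phi$ along $\xi q^\ZZ$. So a rank one module that is trivial at $0$ and has all weights zero is trivial.

Call $N$ \emph{mild} if it has a lattice with $\delta N_0\subseteq\sigma N_0\subseteq N_0$. Subquotients of mild modules are mild. The four roots $\xi=\pm1,\pm q^{1/2}$ of $\delta$ lie in distinct $q^\ZZ$-orbits. At each of them, a mild module of rank $d$ therefore has weight $1$ with some multiplicity $a_\xi$ and weight $0$ with multiplicity $d-a_\xi$. On all other orbits its weights vanish. By Lemma~\ref{lem:basic}, $M(\tau,z)$ is mild, with every $a_\xi=v$.

\begin{Lemma}\label{lem:conn}
Let $N$ be simple and trivial at $0$. Then $G$ is connected. For each $\xi\in\CC^*$ it has a cocharacter $\mu_\xi$ whose weights on any representation are the weights at $\xi$ of the corresponding module.
\end{Lemma}

\begin{proof}
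The modules corresponding to representations of $G/G^\circ$ are trivial at $0$. Their homomorphic images in $\CC((x))$ span a finite-dimensional $\sigma$-stable $K$-algebra, which is a field. Its branch locus is finite and stable under multiplication by $q$, so it lies in $\{0,\infty\}$. The field is thus $K(x^{1/e})$, and $e=1$ because it lies in $\CC((x))$. Hence $G=G^\circ$.

Take a basis in which $\sigma$ has a matrix in $G(K)$, and let $N_0$ be its $R$-span. Then $\sigma^{\pm j}N_0=g_\pm N_0$ with $g_\pm\in G(K)$. The group $G$ is reductive because $N$ is simple. The Cartan decomposition of $g_-^{-1}g_+$ in $G(\CC((x-\xi)))$ gives $\mu_\xi$.
\end{proof}

\section{Proof of Theorem \ref{thm:rec}}

Write $M=M(\tau,z)$ and $M'=M(1/\tau,z')$, and use primes for objects attached to $M'$. Let $\mathcal N$ be the $r$-dimensional space of all rows $g\in K^\ZZ$ with $g\LL=0$.

\emph{Step 1: $\mathcal N\cong M$.} Let $g_{\ge0}$ be $g$ with its entries of negative index replaced by zero. The row $g_{\ge0}\LL$ has finite support, so it defines an element $\partial g\in M$. Suppose $\partial g=0$. Then $g_{\ge0}$ differs by a finitely supported row from an element of $\mathcal N$. An element of $\mathcal N$ that vanishes on a half-line is zero. Applying this twice gives $g=0$, so $\partial$ is bijective.

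Put $D^\sharp=(1-xU/q)(1-xU^{-1})$. By \eqref{eq:inter} we have $\LL_{x/q,x/q}D=D^\sharp\LL$, whence
\begin{equation}\label{eq:partial}
\sigma(\partial g)=\partial\bigl(g(x/q)D^\sharp\bigr).
\end{equation}

\emph{Step 2: $\mathcal N\cong M'^*$.} We have $\gamma_{i+w}=-\lambda_i\gamma_i$ and $\gamma_{i-v}=-\lambda'_{-i}\gamma_i$. If $g_i=\gamma_if'_{-i}$, then with $j=-i$,
\[
(g\LL)_i=\gamma_i\bigl(f'_j-xf'_{j+w}-\lambda'_j(f'_{j+v+w}-xf'_{j+v})\bigr).
\]
Thus $g\in\mathcal N$ exactly when $e'_j\mapsto f'_j$ is a linear form on $M'$. Under this correspondence, right multiplication by $W$ is the shift $j\mapsto j+w$. So if $\tilde g$ corresponds to the image of this form under $\sigma$, then
\[
\tilde g\,(1-xW)(1-xW^{-1})=g(x/q).
\]

\emph{Step 3: the actions of $\sigma$.} The relation $UW=qWU$ gives
\begin{align*}
(1-sW)\LL_{s/q,t}&=\LL_{s,t}(1-sW/q),\\
(1-tW^{-1})(1-tU/q)&=1-st-t\LL_{s,t}W^{-1},\\
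(1-sW)(1-sU^{-1})&=1-st-s\LL_{s,t}U^{-1}.
\end{align*}
By the first identity, $\tilde g(1-xW)$ is annihilated by $\LL_{x/q,x}$. The second and third then yield
\[
g(x/q)D^\sharp=(1-x^2/q)\,\tilde g\,(1-xW)(1-xU^{-1})=\delta\tilde g.
\]
Together with \eqref{eq:partial}, this proves $M\cong L_\delta\otimes M'^*$.

\emph{Step 4: orthogonality.} Fix $n$ and put $x=q^n$. Let $f_i=\rho_\eta(e_i)$ and $g_i=\gamma_i\rho'_{\eta'}(e'_{-i})$, where $\eta^v=\eta'^w=1$. Since $\LL f=0$, the finite sum
\[
J=(g_{\ge c}\LL)f=-\sum_{i<c\le j}g_i\LL_{ij}f_j
\]
does not depend on $c$. On the other hand, it equals $\gamma_c$ times a finite linear combination of geometric sequences in $c$. Since $1/\gamma_c$ is not such a combination, $J=0$. Thus every $\rho_\eta$ is orthogonal to every $\rho'_{\eta'}$. The case $c=0$, $\eta=\eta'=1$ is \eqref{eq:rec}. \qed

\section{Proof of Theorem \ref{thm:order} and applications}

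We first find the local structure of $M=M(\tau,z)$ for $\tau\ge1$. Put $A=(1+\tau)/2$. Let $T$ be the rank one module over $\CC((1/x))$ with multiplier $x^2$, and let
\[
P_z=\CC((x^{-1/v}))\,\Theta_z,\qquad \sigma\Theta_z=z^{-1}q^Ax^{-2A}\delta\,\Theta_z.
\]
The symbol $\Theta_z$ models $z^nq^{An^2}/(q)_{2n}$. The module $P_z$ has rank $v$ and slope $3-\tau$. This slope has denominator $v$, so $P_z$ is simple. Its determinant has leading term
\begin{equation}\label{eq:det}
c_\tau z^{-v}x^{3v-w},
\end{equation}
where $c_\tau\in\pm q^{\ZZ/2}$ depends only on $\tau$. In particular, $P_z\not\cong P_{1/z}$ if $z^{2v}\notin q^\ZZ$.

\begin{Lemma}\label{lem:local}
Let $\tau\ge1$. Then $M$ is trivial at $0$. If $\tau>1$, or if $\tau=1$ and $z^2\notin q^\ZZ$, then
\[
M_\infty\cong T^{\oplus(w-v)}\oplus P_z\oplus P_{1/z}.
\]
If $\tau=z=1$, then $M_\infty$ is a nonsplit extension of $T$ by $T$.
\end{Lemma}

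\begin{proof}
The infinite products below denote Euler's power series expansions.

Let $\Pi(x)=(qxU)_\infty(qxU^{-1})_\infty$. Then $\Pi(x/q)=D\Pi(x)$ and
\[
\LL\Pi=(xU)_\infty(qxU^{-1})_\infty(1+WU).
\]
Each constant column $\theta$ with $(1+WU)\theta=0$ therefore gives a homomorphism $e_i\mapsto(\Pi\theta)_i$ into $\CC((x))$. There are $v+w$ independent such columns, so $M$ is trivial at $0$.

Now let $\tau>1$, and take instead $\Pi(x)=1/\bigl((U/x)_\infty(U^{-1}/x)_\infty\bigr)$. Then $x^2\Pi(x/q)=D\Pi(x)$ and
\[
\LL\Pi=\frac{-x}{(U/x)_\infty(qU^{-1}/x)_\infty}(U+W).
\]
The equation $(U+W)\theta=0$ has $w-v$ independent solutions, so $M_\infty$ maps onto $T^{\oplus(w-v)}$.

Next, put $k=n-m$ in the sum defining $\beta_n(\tau,zq^{i/v})$. This gives
\[
e_i\mapsto x^{i/v}\sum_{m\ge0}\frac{(x^2;q^{-1})_m}{(q)_m}\,(zq^{i/v})^{-m}q^{Am^2}x^{-2Am}\,\Theta_z.
\]
The series converges formally because $A>1$. The termwise proof of \eqref{eq:rel} and \eqref{eq:sig} shows that this is a homomorphism to $P_z$. Replacing $(z,i)$ by $(1/z,-i)$ gives one to $P_{1/z}$.

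The image of $e_i$ in $P_z\oplus P_{1/z}$ has leading terms $(x^{i/v},x^{-i/v})$. Hence the images of $x^{-1}e_{\pm1},\dots,x^{-1}e_{\pm v}$ form a triangular basis of $\CC[[x^{-1/v}]]^2$ modulo $x^{-1}$. So $M_\infty$ maps onto $P_z\oplus P_{1/z}$. The two quotients we have found have different slopes, and their ranks add up to $r$. This proves the assertion for $\tau>1$.

For $\tau=1$, put $g=e_1/x-e_0$. Then \eqref{eq:rel} and \eqref{eq:sig} give
\begin{align*}
\sigma e_0&=(1-x^2)e_0-(1+z)x^2g,\\
\sigma g&=-(1+z^{-1})(1-x^2)e_0+\bigl(q+(1+z+z^{-1})x^2\bigr)g.
\end{align*}
The matrix of coefficients of $x^2$ has eigenvalues $z^{\pm1}$, and it is not scalar when $z=1$. In the stated cases these eigenvalues do not differ by a nontrivial power of $q$, so a formal change of basis removes the lower terms.
\end{proof}

The key to irreducibility is the following lemma. The operator $H$ in its proof is the one that multiplies the summand of $\beta_n$ by $q^k+q^{-k}$.

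\begin{Lemma}\label{lem:noT}
No mild module $N$ of rank $d>0$ is trivial at $0$ and has $N_\infty\cong T^{\oplus d}$.
\end{Lemma}

\begin{proof}
Suppose $N$ is such a module, and let $N_0$ be a lattice as in the definition of mildness. The hypotheses give a $\CC[[x]]$-lattice $\Lambda_0$ and a $\CC[[1/x]]$-lattice $\Lambda_\infty$ in the two completions, with
\[
(\sigma-1)\Lambda_0\subseteq x\Lambda_0,\qquad(\sigma-x^2)\Lambda_\infty\subseteq x\Lambda_\infty.
\]
The $\CC$-linear operator $H=x^{-1}(1+x^2-\sigma)$ preserves $\Lambda_0$, $\Lambda_\infty$ and every $\sigma^{-j}N_0$. These three lattices define a vector bundle on $\mathbb P^1$, and $H$ acts on its finite-dimensional space of global sections.

The determinant of $\sigma$ on $N_0$ has order $0$ at $0$ and degree $2d$ at $\infty$. So the degree of the bundle increases by $2d$ with each step in $j$. For large $j$ there are nonzero sections, and hence an eigenvector $e$ of $H$. It satisfies
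\[
\sigma e=(1-xy)(1-x/y)e
\]
for some $y\in\CC^*$. The submodule $Ke$ is mild and has positive weight at $y$, so $y\in\pm q^{\ZZ/2}$. But then $y$ and $1/y$ lie in the same $q^\ZZ$-orbit, and the weight is $2$. This contradicts mildness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Let $\tau>1$. By Lemmas \ref{lem:local} and \ref{lem:noT}, the completion of every composition factor of $M$ contains $P_z$ or $P_{1/z}$. So there are at most two composition factors.

Suppose there are two, and let $N$ be one of them. Since $N$ is mild and trivial at $0$, its determinant is
\begin{equation}\label{eq:fuchs}
c\prod_\xi(1-x/\xi)^{a_\xi},\qquad c\in q^\ZZ.
\end{equation}
The leading coefficient lies in $\pm q^{\ZZ/2}$, and comparison with \eqref{eq:det} gives $z^{2v}\in q^\ZZ$.

Conversely, if $z^{2v}\in q^\ZZ$, then both eigenspaces in Lemma~\ref{lem:inv} are nonzero, because $r\ge3$. They are therefore simple.

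Let $\tau=1$. If $z^2\notin q^\ZZ$, the same determinant argument shows that $M$ is simple. If $z\sim1$, Lemma~\ref{lem:noT} excludes a factor of rank one. In the remaining classes, Lemma~\ref{lem:inv} gives two summands of rank one.

For $0<\tau<1$, Theorem~\ref{thm:rec} gives the number of composition factors and Lemma~\ref{lem:inv} gives their ranks. Inversion covers $\tau<0$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{thm:KL}]
By \eqref{eq:KL}, $F_{m,a}(n)/(q^2;q^2)_n$ lies in the image of $M(m+1,-q^{a-m/2})$ under $\rho_1$. It is nonzero, since $F_{m,a}(n)$ tends to a nonzero product. The substitution $k\mapsto-k$ shows that $\rho_1$ is invariant under $\iota e_i=e_{c-i}$. Its image is therefore isomorphic to the simple module on which $\iota=1$.

Here $r=m+2$. For even $m$ we may take $z=-1$, and the trace of $\iota$ is $0$. For $m=2k-1$ we may take $z=-q^{-1/2}$ and $c=1$, and the trace is $\lambda_{-k}=-1$. In both cases the rank is $\lfloor m/2\rfloor+1$. A nonzero element of a simple module generates it, so this rank is the least order.
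\end{proof}

The odd case also shows that the Andrews--Gordon sequence
\begin{equation}\label{eq:AG}
\beta_n\bigl(2k,-q^{-1/2}\bigr)=\sum_{n\ge n_1\ge\dots\ge n_{k-1}\ge0}\frac{q^{n_1^2+\dots+n_{k-1}^2}}{(q)_{n-n_1}(q)_{n_1-n_2}\cdots(q)_{n_{k-1}}}
\end{equation}
spans a simple module of rank exactly $k$.

\begin{Remark}
Summands of rank one occur only for $r\le4$, and for $\tau=\pm3$ the rank one summand is killed by $\rho_1$. This leaves the indices $0,\pm\frac13,\pm\frac12,\pm1,\pm2$. All the seed pairs used in \cite{KL} have indices on this list.
\end{Remark}

\section{Proofs of Theorems \ref{thm:galois} and \ref{thm:all} and applications}

Let $N\in\mathfrak S$ have index $\tau\ge1$ and rank $d$. By Section~4, one of the following holds.
\begin{enumerate}
\item[(a)] $\tau>1$ and $N_\infty=T^{\oplus p}\oplus P$ with $p>0$. Here either $P=P_z$, or $N=M(\tau,z)$ and $P=P_z\oplus P_{1/z}$. In both cases $P$ is multiplicity-free and has slope less than $2$.
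\item[(b)] $\tau>1$ and $N_\infty=P_z$. Then $d=v$, and the other summand of $M(\tau,z)$ has rank $w\le v+2$. By \eqref{eq:det} and \eqref{eq:fuchs},
\begin{equation}\label{eq:suma}
\sum_\xi a_\xi=3v-w.
\end{equation}
\item[(c)] $\tau=1$, $d=2$ and $N=M(1,z)$.
\end{enumerate}

\begin{Lemma}\label{lem:euler}
In case \textup{(b)}, let $E\subseteq\End N$ be a submodule with no nonzero $\sigma$-fixed vector. If $b_\xi$ is the multiplicity of the weight $-1$ of $E$ at $\xi$, then $\operatorname{rank}E\le\sum_\xi b_\xi$, the sum being over the roots of $\delta$.
\end{Lemma}

\begin{proof}
Let $N_0$ be a lattice showing that $N$ is mild, and put $E_0=E\cap\End_R N_0$. The lattices $E_0$ and $\sigma E_0$ agree away from the roots of $\delta$, where the weights lie in $\{-1,0,1\}$. So $(E_0+\sigma E_0)/E_0$ has length $\sum b_\xi$.

The module $E$ is trivial at $0$ and pure of slope $0$ at $\infty$. Choose local lattices with $(\sigma-1)\Lambda_0\subseteq x\Lambda_0$ and $\sigma\Lambda_\infty=\Lambda_\infty$. Then $\sigma-1$ maps the sections of the bundle $(\Lambda_0,E_0,x^j\Lambda_\infty)$ injectively into those of $(x\Lambda_0,E_0+\sigma E_0,x^j\Lambda_\infty)$. For large $j$, Riemann--Roch shows that the second dimension minus the first is $\sum b_\xi-\operatorname{rank}E$.
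\end{proof}

We use two results from \cite[Chapter~1]{Ka}.
\begin{itemize}
\item A connected, semisimple, irreducible subgroup of $\mathrm{SL}_d$ that contains a transvection is $\mathrm{SL}_d$ or $\mathrm{Sp}_d$.
\item (Goursat--Kolchin--Ribet.) Suppose the image of an algebraic group $G$ in each of the representations $N_1,\dots,N_s$, of dimension at least $2$, contains $\mathrm{SL}(N_i)$. Suppose also that no $N_i$ is a twist of $N_j$ or $N_j^*$ by a character for $i\ne j$. Then the joint image contains $\prod\mathrm{SL}(N_i)$.
\end{itemize}

\begin{Lemma}\label{lem:SL}
The Galois group $G$ of $N$ contains $\mathrm{SL}_d$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:conn}, $G$ is connected and irreducible. Its derived group $G'$ is thus semisimple and irreducible. This settles $d=2$, so assume $d\ge3$.

\emph{Case} (a). The slope cocharacter grades the Lie algebra $\mathfrak g$ of $G$. The piece $\mathfrak g\cap\operatorname{Hom}(T^{\oplus p},P)$ is nonzero, since otherwise $T^{\oplus p}$ would be invariant. It is stable under $G_\infty$, which acts on $T^{\oplus p}$ by scalars. As $P$ is multiplicity-free, this piece contains $\phi\otimes P_1$ for a nonzero linear form $\phi$ and a simple summand $P_1$ of $P$. Hence $G'$ contains a transvection.

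Suppose $G'=\mathrm{Sp}_d$. The rank one elements of $\mathfrak{sp}_d$ with a given kernel span a line, so $v=\dim P_1=1$. Then $G$ has a cocharacter whose weight multiplicities are $1$ and $d-1$: the slope cocharacter if $P=P_z$, and $\mu_\xi$ for a root $\xi$ of $\delta$ if $N=M(\tau,z)$. The group $\mathrm{GSp}_d$ has no such cocharacter. So $G'=\mathrm{SL}_d$.

\emph{Case} (b). Apply Lemma~\ref{lem:euler} to a simple ideal $\mathfrak h$ of $\mathfrak g$. Each $b_\xi$ is less than $\frac12\dim\mathfrak h$, so at least three of the four $\mu_\xi$ act nontrivially on $\mathfrak h$. A cocharacter acting nontrivially on two simple ideals has at least three weights on $N$, whereas $\mu_\xi$ has at most two. Hence there is only one simple ideal.

The traceless part of the derivative of $\mu_\xi$ lies in the Lie algebra of $G'$. Multiplying it by $2\pi i$ and exponentiating shows that $G'$ contains the scalar $e^{-2\pi ia_\xi/d}$. By \eqref{eq:suma}, $\sum a_\xi$ is prime to $d=v$. So the centre of $G'$ has order $d$.

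A simple group of type $A_{l-1}$ has centre of order dividing $l$, and no nontrivial representation of dimension below $l$. The other simple groups have centre of order at most $4$. The only one of them with a nontrivial representation of dimension at most $4$ is $\mathrm{Sp}_4$, whose centre has order $2$. Therefore $G'=\mathrm{SL}_d$.
\end{proof}

\begin{Lemma}\label{lem:noniso}
Let $N,N'\in\mathfrak S$, and let $L$ have rank one. If $N\cong L\otimes N'$, then $N=N'$. If $N\cong L\otimes N'^*$, then $N=N'$ and the rank is $2$.
\end{Lemma}

\begin{proof}
In either case $\End N\cong\End N'$. In cases (a)--(c), $\End N$ is trivial at $0$ but not at $\infty$, and inversion exchanges these two points. So the indices have the same sign, and we may assume that both are positive. Then $L$ is trivial at $0$.

In rank $2$ the dual is a twist, so we need consider $N\cong L\otimes N'^*$ only for $d\ge3$. The cases (a), (b), (c) correspond to $N_\infty$ having two slopes, being simple, or being pure but not simple. So $N$ and $N'$ fall under the same case.

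\emph{Case} (a). Dualizing reverses the order of the slopes. So $N\cong L\otimes N'^*$ would make each of $P$, $P'$ a sum of isomorphic modules of rank one. As they are multiplicity-free, this forces $d=2$.

If $N\cong L\otimes N'$, the parts of larger slope show that $L_\infty$ is trivial. Then $P\cong P'$, which gives $\tau=\tau'$ and, by \eqref{eq:det}, $z\sim z'$. Suppose $N\ne N'$. Then they are the two summands of $M(\tau,z)$, both of rank $(v+w)/2>v$, and $v$ is odd. Since $a_\xi+a'_\xi=v$, both have smallest weight $0$ at $\xi$. So $L$ has weight $0$ and $a_\xi=a'_\xi$, which is impossible for odd $v$.

\emph{Case} (b). By Lemma~\ref{lem:euler} applied to the traceless endomorphisms,
\[
\sum_\xi a_\xi(d-a_\xi)\ge d^2-1.
\]
For $d\ge3$ this forces $0<a_\xi<d$ at all four points. For $d=2$ we have $w=3$, and with \eqref{eq:suma} it forces the $a_\xi$ to be $1,1,1,0$ in some order. So the smallest weight is always $0$.

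If $N\cong L\otimes N'$, then all weights of $L$ vanish and $L$ is trivial. Thus $\tau=\tau'$ and $z\sim z'$. The two summands of $M(\tau,z)$ have different ranks, so $N=N'$.

If $N\cong L\otimes N'^*$ and $d\ge3$, then $a_\xi+a'_\xi=d$ at all four points. This contradicts \eqref{eq:suma}, by which $\sum a_\xi$ and $\sum a'_\xi$ are both less than $2d$.

\emph{Case} (c). Here every $a_\xi=a'_\xi=1$, so $L$ is trivial. Lemma~\ref{lem:local} gives $z\sim z'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:galois}]
By inversion, Lemma~\ref{lem:SL} holds for every member of $\mathfrak S$. Combine it with Lemma~\ref{lem:noniso} and the Goursat--Kolchin--Ribet theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
(i) By inversion we may assume $\tau\ge1$. The $v$ maps $\rho_\eta$ are linearly independent. Indeed, if a combination $\sum C_\eta\rho_\eta$ vanishes at one value of $n$, then by \eqref{eq:sig} it vanishes at $n=0$. There it sends $e_i$ to $\sum C_\eta\eta^i$, so every $C_\eta$ is zero. This settles $\tau=1$.

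Let $\tau>1$. The matrices satisfy
\[
X(n-1)=B(q^n)X(n),\qquad Y(n-1)=\delta(q^n)B(q^n)^{-\mathsf T}Y(n)
\]
for some $B\in\mathrm{GL}_d(K)$, where $d$ is the rank of $N$. So the columns of each are independent for every large $n$. By Step~4 of Section~3 we have $Y^{\mathsf T}X=0$, and hence $X$ and $Y$ have at most $d$ columns together.

The same bound holds for each simple summand of $M(\tau,z)$. Over all the summands there are at least $v+w$ columns, by the independence just proved. Equality therefore holds for each summand, and $X$, $Y$ are complementary. If $Y$ has $p'$ columns, the displayed equations give $h_{n-1}/h_n=\det B(q^n)/\delta(q^n)^{p'}$.

(ii) One direction is clear. For the other, let $\Phi$ be a relation. Its coefficients lie in a module $Q$ of sequences. This module belongs to the tensor category generated by a module $Q_0$ whose composition factors have rank less than $d$. Let $G$ be the Galois group of $Q_0\oplus\bigoplus_i(N_i\oplus N_i^\vee)$.

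By Theorem~\ref{thm:galois}, a Levi subalgebra of the Lie algebra of $G$ has the ideal $\bigoplus\mathfrak{sl}_{d_i}$. It acts in the standard way on $N_i$ and dually on $N_i^\vee$. It kills the composition factors of $Q_0$, as their dimensions are too small. By complete reducibility it kills $Q_0$, and hence $Q$.

We may regard $\Phi$ as an element of
\[
E=Q\otimes\operatorname{Sym}^{\le e}\Bigl(\bigoplus_iN_i^{\oplus p_i}\oplus(N_i^\vee)^{\oplus p_i'}\Bigr),
\]
where $e=\deg\Phi$ and $p_i$, $p'_i$ count the columns of the matrices. Evaluation is a homomorphism from $E$ to sequences, so the relations form a submodule $E'$.

The natural action $\mathfrak{sl}(N_i)\otimes E\to E$ is a morphism of modules. On the corresponding representations it preserves $E'$, by the preceding description of the Lie algebra. So it preserves $E'$ on the modules themselves. In particular, $E'$ is stable under the substitutions
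\[
(X_i,Y_i)\mapsto(g_iX_i,\,g_i^{-\mathsf T}Y_i),\qquad g_i\in\mathrm{SL}_{d_i}(\CC).
\]
The translates of $\Phi$ span a finite-dimensional space over $\CC$, so they all vanish at $(X_i(n),Y_i(n))_i$ once $n$ is large. Thus $\Phi$ vanishes on the whole orbit of this point.

Finally, $\mathrm{GL}_{d_i}$ is transitive on complementary pairs of a given size, and $g$ multiplies $h$ by $\det g$. Also $\mathrm{SL}_2$ is transitive on nonzero columns. So the orbit is $\prod\mathcal V_{N_i}(n)$.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem \ref{thm:KL}]
Up to $q$-hypergeometric factors, the sequences with a given $m$ are the images of a basis of a member of $\mathfrak S$ of index $m+1$. They form the single column $X(n)$ for this basis. The projection of $\mathcal V_N(n)$ to $X$ contains every nonzero vector. By Theorem~\ref{thm:all}, all coefficients of a relation vanish for large $n$.
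\end{proof}

\begin{Corollary}\label{cor:Br}
Suppose that two theta sequences, of indices $\tau\ne\tau'$, differ by a $q$-hypergeometric factor, and that the first spans a simple module of rank $d\ge2$. Then $d=2$ and $\tau\tau'=1$. In particular, for $k\ge3$ no $q$-hypergeometric multiple of \eqref{eq:AG} is a theta sequence of another index, in contrast with \eqref{eq:Br}.
\end{Corollary}

\begin{proof}
The two sequences span simple modules that are twists of each other. Each is isomorphic to a member of $\mathfrak S$ or to the reciprocal of one. Apply Lemma~\ref{lem:noniso}.
\end{proof}

\section{Concluding remarks}

The step of the Bailey chain iterated in \cite{KL} replaces the index $\tau$ by $\tau+1$, and inversion replaces it by $-\tau$. Reciprocity adds $\tau\mapsto1/\tau$. These three maps generate $\mathrm{PGL}_2(\ZZ)$, so together they connect all rational indices.

Our theorems concern sequences, and they do not classify the relations among the limits as $n\to\infty$. The limits satisfy more. For example, the Rogers--Ramanujan functions $G$ and $H$ satisfy Ramanujan's identity $HG^{11}-q^2GH^{11}=1+11qG^6H^6$. By Theorem~\ref{thm:all}, their finite forms $\beta_n(4,-q^{-1/2})$ and $\beta_n(4,-q^{-3/2})$ satisfy no polynomial relation over $\mathcal R_2$.

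We have not treated relations that mix different bases or different multiples of $n$, nor Bailey pairs of higher rank. The question in \cite{KL} about a representation-theoretic meaning of their quintuple product sums is also not addressed here.

\end{document}
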